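# Replica Symmetry Breaking of Spins and Photons in Lossy Cavities: Steady state and critical mode density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in multimode optical cavities realize spin glasses, but the photons that couple the spins also leak out and heat them. Whether glassy order survives in the steady state has been studied with soft spins, truncated field theories and small simulations. Here we treat the multimode Dicke model with photon loss at small atomic splitting, keeping the spin algebra and the full coupling matrix. For $N$ ensembles of $n$ atoms and $M$ modes, with $n^2$ large and comparable to $M/N$, we prove that the steady-state spin orientations converge to the Gibbs measure of the Sherrington-Kirkpatrick model, although the dynamics violates detailed balance. The temperature is found in closed form and differs from the low-frequency effective temperature. Spins and light show full replica symmetry breaking in a window of pump strengths. This window is open exactly when $M/N<n^2\operatorname{arsinh}^2(\omega_0/\kappa)$, where $\omega_0$ is the cavity detuning and $\kappa$ the loss rate. For single atoms and vanishing splitting, we prove that the Edwards-Anderson parameter is at most a constant times $\sqrt{N/M}$, uniformly in system size and pump strength.

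## I. Introduction

Multimode cavities have made the spin glass a system that can be assembled, driven and imaged in a quantum optics laboratory. Atoms at random positions interact through the cavity field with couplings of either sign [1,2], and experiments now extract replica overlaps from the emitted light [3]. The same photons carry the interaction and the noise, so a stronger pump deepens the energy landscape and also heats the spins. Equilibrium theory cannot say which effect wins at long times.

The steady-state problem was formulated by Buchhold, Strack, Sachdev and Diehl [4]. In a Keldysh approach, they found that the glass survives photon loss and is imprinted on the light. Their distribution function and low-frequency effective temperature are

$$F(\omega)=\frac{\omega^2+\omega_0^2+\kappa^2}{2\omega_0\omega},\qquad T_{\rm eff}=\frac{\omega_0^2+\kappa^2}{4\omega_0}.\tag{1}$$

That theory rests on two approximations. The spins are replaced by real fields whose length is fixed only on average. The couplings are replaced by independent Gaussian variables, which discards the much larger coupling of each spin to its own field. The resulting glass has no replica symmetry breaking (RSB).

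Later work has treated the spins more faithfully. Rate equations at small atomic splitting were derived and applied to associative memory in Refs. [5,6]. Mean-field equations were proved exact for few modes and finite times [7]. Simulations of up to fifteen spins found incipient RSB with a non-thermal overlap distribution after a ramp [8]. A truncated effective action described quenches at $M=N$, including the role of spin size and of heating [9]. To our knowledge, the steady state with many modes has not been determined in a controlled way, and RSB has not been established for it.

In this paper we remove both approximations at small atomic splitting. We determine the steady state for large ensembles, with an error bound, and obtain its phase diagram. We also show that single atoms do not order when the modes greatly outnumber them.

Several ideas are inherited. Dykman, Bruder, Lörch and Zhang [10] recognized that rare switching of weakly coupled bistable oscillators can mimic an equilibrium Ising model. A precessing collective spin is known to take the temperature of the cavity noise at its precession frequency [11], and non-Boltzmann state selection was recently found for a single driven collective spin [12]. Our tools are the weak-coupling method of Davies [13] and the hitting probabilities of metastability theory [14].

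Section II collects the results. Section III defines the model, and Sec. IV reduces it to a jump process. Section V contains the proofs. The error estimates of the reduction are in App. A, and the line shape at arbitrary coupling is analyzed in App. B.

## II. Key Results

Each of the $N$ sites carries the collective spin $S=n/2$ of $n$ atoms with splitting $\omega_z$. We write $\alpha=M/N$. With $m_l$ the eigenvalues of $S^x_l$, the photons mediate the energy $\mathcal E(m)=-\sum_{l,k}J_{lk}m_lm_k$. Let $s_l$ be the sign of $m_l$, taken as $+1$ at zero, and let $p(s)$ be its steady-state distribution. The overlap of two independent copies with the same couplings is $R=N^{-1}\sum_l s_ls_l'$.

### A. Steady state and its temperature

*The orientations of large ensembles follow a Gibbs distribution. Its temperature is set by the distribution function at a finite frequency, and is not $T_{\rm eff}$.*

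Fix $N$ and positive numbers $\omega_0,\kappa,\Omega,X$. Suppose that

$$|2SJ_{ll}-\Omega|\le X/S,\qquad |J_{lk}|\le X/S^2\quad(l\ne k).\tag{2}$$

Then there is a constant $C$ such that, for all large $S$ and all $0<\omega_z\le\omega_0S^{-16}$, every steady state of the master equation obeys

$$\sum_s|p(s)-p_*(s)|\le C\,\frac{\ln S}{S},\qquad p_*(s)\propto e^{-\mathcal E(Ss)/T_*},\tag{3}$$

where

$$\coth\frac{\Omega}{2T_*}=F(\Omega).\tag{4}$$

The frequency $\Omega$ is the cost of flipping one atom in a polarized ensemble, and is proportional to the pump intensity. The exponent 16 is not optimized.

Equation (4) recovers $T_{\rm eff}$ as $\Omega\to0$. At $\Omega^2=\omega_0^2+\kappa^2$ it gives $T_*=\Omega/[2\operatorname{arsinh}(\omega_0/\kappa)]$, which lies below $T_{\rm eff}$ in a good cavity. At strong pump, $T_*\simeq\Omega^2/4\omega_0$ grows faster than the interaction.

### B. Non-equilibrium phase diagram

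*For random couplings the steady state is a Parisi glass in a finite window of pump strengths. The window closes at a critical number of modes per site.*

Let $M,n\to\infty$ at fixed $N$ and $\Omega$, with $n/\sqrt\alpha\to r$ and $\omega_z$ as above. Then $p$ converges in law to the Gibbs measure of the Sherrington-Kirkpatrick (SK) model at inverse temperature

$$\beta=r\operatorname{artanh}\frac{2\omega_0\Omega}{\Omega^2+\omega_0^2+\kappa^2}.\tag{5}$$

If $N\to\infty$ is taken next, the overlap vanishes for $\beta\le1$ and shows full RSB for $\beta>1$. The glass occupies the interval $\Omega_-<\Omega<\Omega_+$, with

$$\Omega_\pm=\omega_0\coth(1/r)\pm\sqrt{\frac{\omega_0^2}{\sinh^2(1/r)}-\kappa^2}.\tag{6}$$

It melts at both weak and strong pump. In this limit, the interval is non-empty exactly when

$$\alpha<\alpha_c=n^2\operatorname{arsinh}^2(\omega_0/\kappa).\tag{7}$$

### C. Photon glass with replica symmetry breaking

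*The cavity light carries the full overlap distribution of the spins.*

Given $m$, the cavity field is asymptotically a coherent state with amplitudes $\bar a_i(m)$. For two copies, with probability tending to one,

$$\sum_i\bar a_i^*(m)\,\bar a_i(m')=\frac{NS\Omega}{2\omega_0}\left[R+O\!\left(\frac{\ln S}{S}\right)\right].\tag{8}$$

### D. Absence of order for single atoms

*For spin 1/2 and small splitting, no pump strength produces order in the limit of many modes per atom.*

Let $S=1/2$, and suppose that $\|J/\bar J-\mathbb 1\|\le\epsilon\le1/2$ in operator norm for some $\bar J>0$. Let $\mathcal C_l(\tau)$ be the symmetrized steady-state autocorrelation of $\sigma_l^x$ at time $t=\tau/\omega_z^2$. In the limit $\omega_z\to0$,

$$\frac1N\sum_l\left|\mathcal C_l(\tau)-e^{-2\gamma_l\tau}\right|\le C\epsilon,\qquad \frac1{N^2}\sum_{l,k}\left|\langle\sigma^x_l\sigma^x_k\rangle\right|\le\frac1N+C\epsilon\tag{9}$$

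for all $\tau\ge0$. The rates $\gamma_l$ are of order $\bar J^{-1}(1+\bar J/\omega_0)^{-2}$. The constants depend only on $\kappa/\omega_0$, and not on $N$, $M$ or $\bar J$.

For random couplings $\epsilon=O(\alpha^{-1/2})$, so the Edwards-Anderson parameter obeys $q_{\rm EA}\le C/\sqrt\alpha$. The glass found in Ref. [4] for $M\to\infty$ is therefore absent from the spin-1/2 model as $\omega_z\to0$.

## III. Multimode Open Dicke Model

### A. Hamiltonian and photon loss

We consider

$$H=\omega_0\sum_{i=1}^Ma_i^\dagger a_i+\omega_z\sum_{l=1}^NS_l^z+\sum_{i,l}g_{il}S_l^x(a_i+a_i^\dagger),\tag{10}$$

$$\partial_t\rho=-i[H,\rho]+\kappa\sum_i\left(2a_i\rho a_i^\dagger-\{a_i^\dagger a_i,\rho\}\right),\tag{11}$$

with real $g_{il}$. For $S=1/2$ this is the model of Ref. [4], and for general $S$ it is that of Refs. [8,9]. As in Ref. [4], spontaneous emission is omitted.

Set $z=\kappa+i\omega_0$ and $G=g^Tg$. At $\omega_z=0$ the configuration $m$ is conserved, and the field relaxes to a coherent state. Its amplitudes and the induced couplings are

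$$\bar a(m)=-\frac{i\,gm}{z},\qquad J_{lk}=\frac{\omega_0G_{lk}}{|z|^2}.\tag{12}$$

### B. Quenched disorder

By random couplings we mean $g_{il}=g_0\xi_{il}$, with independent, identically distributed $\xi_{il}$ of mean zero, unit variance and finite fourth moment. With $\Omega=n\omega_0g_0^2M/|z|^2$,

$$nJ_{ll}=\Omega\left[1+O(M^{-1/2})\right],\qquad nJ_{lk}=\frac{\Omega}{\sqrt M}\hat J_{lk}\quad(l\neq k).\tag{13}$$

The first estimate holds in probability. The $\hat J_{lk}$, $l<k$, converge to independent standard Gaussians as $M\to\infty$. The diagonal thus exceeds the other entries by a factor $\sqrt M$.

Below, $c$ and $C$ are positive constants that may change from line to line. We write $a\asymp b$ if $c\le a/b\le C$.

## IV. Rate Equation Approach

### A. Elimination of the photons

The splitting connects $m$ to neighbors $m'$, which differ from it by $\pm1$ at one site $l$. In units of $\omega_z^2$, the golden-rule rates are [5,6]

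$$W(m,m')=\tfrac14\left[S(S+1)-m_lm_l'\right]\,w_l\big(\mathcal E(m)-\mathcal E(m')\big).\tag{14}$$

The line shape, as a function of the released energy $\varepsilon$, is

$$w_l(\varepsilon)=2\operatorname{Re}\int_0^\infty dt\,e^{i(\varepsilon-J_{ll})t-\Phi_l(t)},\qquad \Phi_l(t)=G_{ll}\frac{zt-1+e^{-zt}}{z^2}.\tag{15}$$

It is strictly positive (App. B), so the jump process is irreducible. Appendix A proves two statements.

(i) Fix $S$ and an invertible $J$. As $\omega_z\to0$, the steady-state distribution of $m$ and its two-time correlations in $\tau$ converge to those of the stationary process (14).

(ii) Under the conditions of Eq. (3), the exact distribution $\pi(m)$ is stationary for a process with rates $\tilde W=W[1+O(S^{-2})]$. The mean number of photons on top of the coherent field $\bar a(m)$ is $O(S^{-27})$.

### B. Line shape for large ensembles

Equation (2) implies $G_{ll}\asymp1/S$. With $\Gamma_l=\kappa G_{ll}/|z|^2$, the exponent in Eq. (15) is $(i\varepsilon-\Gamma_l)t+G_{ll}(1-e^{-zt})/z^2$. One integration by parts turns the integral into $(1+G_{ll}Y/z)/(\Gamma_l-i\varepsilon)$, where

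$$Y=\int_0^\infty dt\,e^{(i\varepsilon-\Gamma_l-z)t+G_{ll}(1-e^{-zt})/z^2}=\frac1{z-i\varepsilon}+O(G_{ll}).$$

Taking the real part gives

$$w_l(\varepsilon)=\frac{2G_{ll}\,\nu_l(\varepsilon)}{\varepsilon^2+\Gamma_l^2},\qquad \nu_l(\varepsilon)=\frac{\kappa}{(\varepsilon-\omega_0)^2+\kappa^2}+O(1/S).\tag{16}$$

The error estimate holds uniformly for bounded $\varepsilon$, together with its derivatives. Hence the odd function $A_l(\varepsilon)=\ln[w_l(\varepsilon)/w_l(-\varepsilon)]$ and its derivatives agree to $O(1/S)$ with those of

$$A(\varepsilon)=\ln\frac{(\varepsilon+\omega_0)^2+\kappa^2}{(\varepsilon-\omega_0)^2+\kappa^2}=2\operatorname{artanh}\frac1{F(\varepsilon)}.\tag{17}$$

Since $A$ is not linear, the coupled process in general violates detailed balance. Equation (4) reads $T_*=\Omega/A(\Omega)$.

## V. Results

### A. Steady state and its temperature

We solve one site in a frozen field, bound the fluctuations of the coupled system, and then derive a balance equation for the orientations. Constants may depend on $N,\omega_0,\kappa,\Omega,X$.

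#### 1. One site in a frozen field

The step $m_l=j\to j+1$ releases the energy

$$\varepsilon_j=J_{ll}(2j+1)+\frac xS,\qquad x=x_l(m)=2S\sum_{k\ne l}J_{lk}m_k,\tag{18}$$

and $|x|\le2NX$. Let $W_j^\pm$ be the rates for $j\to j\pm1$ at fixed $x$. We have

$$\varepsilon_j^2+\Gamma_l^2=J_{ll}^2\left[(2j+1+y)^2+\kappa^2/\omega_0^2\right],\qquad y=\frac{x}{SJ_{ll}}=O(1).$$

Equations (14) and (16) therefore give

$$W_j^+\asymp W_{j+1}^-\asymp\frac{S(S-j)(S+j+1)}{1+j^2}.\tag{19}$$

All allowed rates lie between $c$ and $CS^3$. They are of order one at the ends $j=\pm S$.

For $|j|<S$, set $\varrho_j(x)=W_j^-/W_j^+$. The factors $\nu_l$ contribute $O(1/S)$ to $\partial_x\ln\varrho_j$. The denominators in Eq. (16) contribute a difference of derivatives of $\ln(u^2+\kappa^2/\omega_0^2)$ at $u=2j\pm1+y$. Thus

$$|\partial_x\ln\varrho_j|\le C\delta_j,\qquad\delta_j=\frac1S+\frac1{1+j^2},\qquad\sum_j\delta_j\le C.\tag{20}$$

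The frozen chain has stationary weights with $\mu(j+1)/\mu(j)=e^{A_l(\varepsilon_j)}$. We normalize $\mu(S)=1$. Then

$$\mu(j)\asymp e^{-V(j)},\qquad V(j)=\sum_{i=|j|}^{S-1}A\!\left(\Omega\frac{2i+1}{2S}\right)\ge c\,(S-|j|).\tag{21}$$

The barrier $V$ decreases with $|j|$.

Now expand $\sum_jA_l(\varepsilon_j)$ in $x$. The zeroth order vanishes because $A_l$ is odd. The first order is a Riemann sum of $A_l'$ over $[-\Omega,\Omega]$ with spacing $2J_{ll}$, and the remainder is $O(1/S)$. This yields

$$\ln\frac{\mu(S)}{\mu(-S)}=\frac{2xA(\Omega)}{\Omega}+O(1/S)=\frac{2x}{T_*}+O(1/S).\tag{22}$$

Let $\psi(j)$ be the probability of reaching $S$ before $-S$ from $j$, and set $d_j=\psi(j+1)-\psi(j)$. Then $d_j=\varrho_jd_{j-1}$, so $\mu(j)W_j^+d_j$ is independent of $j$.

The rates for leaving one end and arriving at the other without returning are $\gamma^+=W_S^-d_{S-1}$ and $\gamma^-=W_{-S}^+d_{-S}$. Since $\sum_jd_j=1$,

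$$\gamma^+=\mu(-S)\,\gamma^-=\Big[\sum_j\frac1{\mu(j)W_j^+}\Big]^{-1}.$$

Let $\bar\gamma$ be this number for $l=1$ and $x=0$. Uniformly in $l$ and $x$,

$$\frac{\gamma^-}{\gamma^+}=e^{2x/T_*+O(1/S)},\qquad\gamma^\pm\asymp\bar\gamma,\qquad W_j^+d_j\asymp\bar\gamma\,e^{V(j)}.\tag{23}$$

The rate $\bar\gamma$ is exponentially small in $S$. All errors below must be small relative to it.

#### 2. Fluctuations of the coupled system

Let $\mathcal K$ be the generator with rates $\tilde W$, so that $\langle\mathcal Kh\rangle=0$ for every function $h(m)$. By Eq. (20), the true ratio $\tilde W^-/\tilde W^+$ at $m_l=j$ equals $\varrho_j(x)e^{O(\delta_j)}$, for every admissible $x$ and every configuration of the other sites.

*Tail bounds* – Define $b_{S-1}=1$ and $b_{j-1}=b_je^{-C_0\delta_j}/\varrho_j(0)$ for $j\ge1$. Set

$$v(\pm j)=1+\sum_{i=j}^{S-1}b_i\qquad(j\ge0).$$

Comparison with the recursion for $d_j$ gives $b_j\asymp e^{V(j)}/W_j^+$. Hence $cS^{-3}e^V\le v\le CSe^V$.

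For a large enough constant $C_0$ and $1\le j<S$,

$$\mathcal Kv=-\tilde W^+b_j+\tilde W^-b_{j-1}\le-\tilde W^+b_j/S.$$

The same bound holds at $j=0$ or $1/2$, where no jump increases $v$. Negative $j$ follow by reflection, and $\mathcal Kv\le C$ at the ends. Altogether,

$$\mathcal Kv(m_l)\le C-\frac cS\,e^{V(m_l)}.\tag{24}$$

Averaging gives $\langle e^{V(m_l)}\rangle\le CS$, and so $\langle v\rangle\le CS^2$.

Only one site jumps at a time, so $\mathcal K$ obeys the product rule on $v(m_l)v(m_k)$ for $k\ne l$. Averaging once more gives $\langle e^{V(m_l)}v(m_k)\rangle\le CS^3$. Therefore

$$\langle e^{V(m_l)+V(m_k)}\rangle\le CS^6.\tag{25}$$

Call site $k$ displaced if $S-|m_k|>L=C_1\ln S$. For large enough $C_1$, Eq. (21) shows that a displaced site has probability $O(1/S)$. By Eq. (25), this remains true with the extra weight $e^{V(m_l)}$ of any other site.

*Fluxes* – Let $\mathcal F_j=\langle\tilde W^+\mathbb 1_{m_l=j}\rangle$. Stationarity of $\mathbb 1_{m_l\ge j}$ gives

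$$\mathcal F_{j-1}=\langle\tilde W^-\mathbb 1_{m_l=j}\rangle=\mathcal F_j\,\varrho_j(x)\,e^{O(\delta_j)}.$$

Thus $\mathcal F_jd_j$ changes by a factor $e^{O(\delta_j)}$ per step. Its value at $j=S-1$ is at most $C\bar\gamma$, so

$$\mathcal F_j\,d_j\le C\bar\gamma\quad\text{for all }j\text{ and all admissible }x.\tag{26}$$

*Occupation of the ends* – Let $q_i$ be the probability that the signs are $s$ and $|m_l|=S-i$. For $i\le L$, balance the flux across the boundary of the set with signs $s$ and $|m_l|\ge S-i$. Sign changes of other sites contribute at most $S^Ce^{-cS}$, by Eqs. (19) and (25). Up to this error,

$$q_{i+1}=e^{-A(\Omega)}q_i\left[1+O\big((1+i)/S\big)\right].$$

Summing over $i$ gives

$$q_0=(1-e^{-A(\Omega)})\,p(s)+O(1/S).\tag{27}$$

#### 3. Balance of the orientations

Write $s^l$ for $s$ with the $l$th sign reversed. Let $\eta_l(m)$ be the probability that site $l$, started at $m_l$ in the frozen field $x_l(Ss)$, reaches $-s_lS$ before $s_lS$. By Eq. (23), $\eta_l\le CS\bar\gamma e^{V(m_l)}$.

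For any $f$ with $|f|\le1$, we evaluate $\langle\mathcal Kh\rangle=0$ with

$$h(m)=f(s)+\sum_l\left[f(s^l)-f(s)\right]\eta_l(m).\tag{28}$$

As a function of $m_l$, the first term and the $l$th summand add up to a constant plus a bounded multiple of $\psi(m_l)$. This also holds across the origin, because $x_l$ does not involve $s_l$. Jumps of site $l$ contribute in three ways.

(a) A change of $s_l$ alters the summands with $k\ne l$. By Eq. (25), their contribution is at most

$$CS^4\bar\gamma\sum_{k\ne l}\langle\mathbb 1_{|m_l|\le1}e^{V(m_k)}\rangle\le CS^{10}e^{-cS}\bar\gamma.$$

(b) At an interior level $j$, the frozen rates annihilate $\psi$. By Eq. (20), the true rates leave

$$|\tilde W^+d_j-\tilde W^-d_{j-1}|\le C\,\tilde W^+d_j\,\delta_j\left(|x_l(m)-x_l(Ss)|+1/S\right).$$

If no other site is displaced, the bracket is $O(L/S)$. Equations (20) and (26) then bound the sum over $j$ by $C\bar\gamma L/S$. Otherwise we use $\tilde W^+d_j\le C\bar\gamma e^{V(j)}$, and the weighted tail bound gives $C\bar\gamma/S$.

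(c) At the end $m_l=s_lS$, the field affects the rate only by a factor $1+O(1/S)$. The contribution is

$$[f(s^l)-f(s)]\,\gamma_l(s)\,[1+O(1/S)],$$

where $\gamma_l(s)$ is $\gamma^{\pm}$ for $s_l=\pm1$, evaluated in the field $x_l(Ss)$.

Adding these contributions and using Eq. (27), we obtain

$$\sum_sp(s)\sum_l\frac{\gamma_l(s)}{\bar\gamma}\left[f(s^l)-f(s)\right]=O\!\left(\frac{\ln S}S\right).\tag{29}$$

The rates $\gamma_l(s)/\bar\gamma$ lie between $c$ and $C$. The ratio of $p_*$ at $s_l=+1$ and $s_l=-1$ is $e^{2x_l(Ss)/T_*}$. By Eq. (23), a change of the rates by $O(1/S)$ therefore makes them obey detailed balance with respect to $p_*$ exactly.

The resulting generator $Q$ is irreducible on $2^N$ states, with rates bounded above and below. For every set $B$, the equation $Qf=\mathbb 1_B-p_*(B)$ thus has a solution with $|f|\le C$. Inserting it into Eq. (29) gives $|p(B)-p_*(B)|\le C\ln S/S$. This proves Eq. (3).

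### B. Non-equilibrium phase diagram

Let $n/\sqrt\alpha\to r<\infty$ at fixed $N$. By Eq. (13), the conditions (2) hold with probability tending to one as $X\to\infty$, uniformly in $M$. The exponent of $p_*$ is, up to a constant,

$$\frac{2S^2}{T_*}\sum_{l<k}J_{lk}s_ls_k=\frac{nA(\Omega)}{2\sqrt\alpha}\,\frac1{\sqrt N}\sum_{l<k}\hat J_{lk}s_ls_k.$$

The central limit theorem and Eq. (17) give the SK model with the inverse temperature (5).

We now use three results for this model in zero field.

- The disorder-averaged law of $|R|$ converges to the Parisi measure as $N\to\infty$ [15].
- This measure is a point mass at zero for $\beta\le1$ [16].
- For every $\beta>1$ its support is a non-trivial interval $[0,q_\beta]$ [17].

The boundary of the glass is therefore $F(\Omega)=\coth(1/r)$. This quadratic equation has the roots (6). The minimum of $F$ is $|z|/\omega_0$, attained at $\Omega=|z|$. The largest possible $\beta$ is thus $r\operatorname{arsinh}(\omega_0/\kappa)$, which gives Eq. (7).

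### C. Photon glass with replica symmetry breaking

Statement (ii) of Sec. IV shows that the field follows $\bar a(m)$. Equation (12) gives

$$\sum_i\bar a_i^*(m)\,\bar a_i(m')=\frac1{\omega_0}\sum_{l,k}J_{lk}m_lm_k'.$$

With probability $1-O(1/S)$, no site is displaced in either copy. Equation (2) then yields Eq. (8). In the limits of Sec. II B, the modulus of the normalized field overlap therefore has the Parisi distribution.

### D. Absence of order for single atoms

In this subsection constants depend only on $\kappa/\omega_0$. By statement (i), it suffices to study the process (14). Spin $l$ flips at the rate $\gamma_l\varpi_l$, where

$$\gamma_l=\frac{w_l(0)}4,\qquad\varpi_l=\frac{w_l(-J_{ll}y_l)}{w_l(0)},\qquad y_l=\frac{s_l}{J_{ll}}\sum_{k\ne l}J_{lk}s_k.$$

The norm condition gives $\sum_ly_l^2\le16\epsilon^2N$ for every configuration. Appendix B shows that, at every coupling strength,

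$$\gamma_lJ_{ll}\asymp(1+J_{ll}/\omega_0)^{-2},\qquad|\varpi_l-1|\le C|y_l|\quad\text{for }y_l\ge-\tfrac12.\tag{30}$$

Spins with $y_l<-1/2$ are few, but they may flip very fast. We control them by energy balance. A flip raises $\mathcal E$ by $J_{ll}y_l$, so stationarity requires

$$\sum_l\gamma_lJ_{ll}\langle\varpi_ly_l\rangle=0.$$

The weights $\gamma_lJ_{ll}$ are comparable to each other, because $\bar J/2\le J_{ll}\le3\bar J/2$. Separating the terms with $y_l<-1/2$ and using Eq. (30) for the others gives

$$\sum_l\langle\varpi_l\mathbb 1_{y_l<-1/2}\rangle\le C\sum_l\langle|y_l|+y_l^2\rangle\le C\epsilon N.$$

Since also $\mathbb 1_{y_l<-1/2}\le2|y_l|$, the quantities $\Delta_l=\langle|\varpi_l-1|\rangle$ obey

$$\frac1N\sum_l\Delta_l\le C\epsilon.\tag{31}$$

The autocorrelation satisfies $\partial_\tau\mathcal C_l=-2\gamma_l\langle\varpi_l(\tau)s_l(\tau)s_l(0)\rangle$. Hence $|\partial_\tau\mathcal C_l+2\gamma_l\mathcal C_l|\le2\gamma_l\Delta_l$, and integration gives $|\mathcal C_l-e^{-2\gamma_l\tau}|\le\Delta_l$.

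For $l\ne k$, stationarity of $s_ls_k$ reads $\langle(\gamma_l\varpi_l+\gamma_k\varpi_k)s_ls_k\rangle=0$. This implies $|\langle s_ls_k\rangle|\le\Delta_l+\Delta_k$. Together with Eq. (31), these two bounds prove Eq. (9).

For random couplings at fixed large $\alpha$, the spectrum of $J/\bar J$ has the limiting edges $(1\pm\alpha^{-1/2})^2$ [18]. Taking $N\to\infty$ and then $\tau\to\infty$ in Eq. (9) gives $q_{\rm EA}\le C/\sqrt\alpha$. For bounded $\alpha$ this inequality is trivial.

If instead $M\to\infty$ at fixed $N$, then $\epsilon\to0$. This remains true when the off-diagonal couplings have a mean comparable to their spread. The second bound in Eq. (9) then excludes superradiant order as well.

## VI. Conclusion

We have determined the steady state of the lossy multimode Dicke model at small atomic splitting and many modes, without softening the spins. The coupling of each site to its own field decides the outcome. For single atoms it heats the system faster than the interactions can order it. For large ensembles it creates bistable units with an exact SK distribution, a temperature set at finite frequency, and a critical mode density. The resulting RSB is visible in the light.

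Several questions remain open.

- Our proofs do not cover a fixed $\omega_z$ of order $\omega_0$, and they do not address the spectral exponents of Ref. [4].
- The constant in Eq. (3) depends on $N$, so the thermodynamic limit is taken last. Equation (7) is a large-$n$ result.
- Equation (9) holds for all $N$, but it does not exclude a spin-1/2 glass at moderate $\alpha$.

Finally, the switching rate is $\omega_z^2\bar\gamma$, with $\ln\bar\gamma=-S\int_0^1A(\Omega y)\,dy+O(\ln S)$. Ensembles as large as those of Ref. [3] will therefore retain the states prepared by the ramp. A test of the re-entrant phase diagram calls for much smaller ensembles, and for an analysis that includes spontaneous emission.

## Appendix A: Error estimates for the photon elimination

### 1. Exact identities

The photon number obeys $\partial_t\langle\sum_ia_i^\dagger a_i\rangle\le-\kappa\langle\sum_ia_i^\dagger a_i\rangle+\text{const}$. Steady states therefore exist and have finite photon number.

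Let $Z=\sum_lS_l^z$ and $\Pi_m=|m\rangle\langle m|$, and let $\mathcal L_0^\dagger$ be the Heisenberg generator at $\omega_z=0$. For neighbors, $|Z_{mm'}|^2=[S(S+1)-m_lm_l']/4$.

For $m\ne m'$, consider $O=|m'\rangle\langle m|\otimes\hat D(\zeta_0)$, where $\hat D(\zeta)=e^{\zeta\cdot a^\dagger-\zeta^*\cdot a}$. Set $\Delta=g(m'-m)$, which is nonzero for invertible $J$. Normal ordering shows that

$$e^{t\mathcal L_0^\dagger}O=\varphi_t\,|m'\rangle\langle m|\otimes\hat D(\zeta_t),$$

with

$$\dot\zeta=-z^*\zeta+i\Delta,\qquad\partial_t\left(\ln\varphi-\tfrac12|\zeta|^2\right)=i(gm)\cdot(\zeta+\zeta^*)+i\Delta\cdot\zeta.\tag{A1}$$

The real part gives $\partial_t\ln|\varphi|=-\kappa|\zeta|^2$. With $\zeta_\infty=i\Delta/z^*$, the operator $B_O=\int_0^\infty e^{t\mathcal L_0^\dagger}O\,dt$ therefore satisfies

$$\|B_O\|\le\int_0^\infty|\varphi_t|\,dt\le\frac{e^{2|\zeta_\infty||\zeta_0-\zeta_\infty|}}{\kappa|\zeta_\infty|^2},\tag{A2}$$

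$$\partial_t\langle B_O\rangle=-\langle O\rangle+i\omega_z\langle[Z,B_O]\rangle.\tag{A3}$$

For neighbors and $\zeta_0=0$, write $B_O=|m'\rangle\langle m|\otimes\hat B$. The exact probability current from $m$ to $m'$ is $I_{mm'}=2\omega_z\operatorname{Im}(Z_{m'm}\langle O\rangle)$. In a steady state, Eq. (A3) gives

$$I_{mm'}=2\omega_z^2|Z_{mm'}|^2\operatorname{Re}\langle(\Pi_m-\Pi_{m'})\hat B\rangle+\text{off-diagonal terms}.\tag{A4}$$

The off-diagonal terms are the remaining matrix elements of $[Z,B_O]$. They connect configurations two steps apart and are again time integrals of operators of the form $O$.

By Eq. (A1), the expectation of $\varphi_t\hat D(\zeta_t)$ in the coherent state $\bar a(m)$ is the complex conjugate of the integrand in Eq. (15). Exchanging $m$ and $m'$ replaces $\hat B$ by its adjoint. If the field is replaced by its coherent states, the first term of Eq. (A4) thus becomes

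$$\omega_z^2\left[\pi(m)W(m,m')-\pi(m')W(m',m)\right].$$

To bound the error of this replacement, let $\hat N_m=\sum_i[a_i-\bar a_i(m)]^\dagger[a_i-\bar a_i(m)]$ and $\mathcal N(m)=\langle\Pi_m\hat N_m\rangle$. The weight in sector $m$ outside the coherent state is at most $\mathcal N(m)$. The Cauchy-Schwarz inequality gives

$$\left|\langle\Pi_m\hat B\rangle-\pi(m)\langle\bar a(m)|\hat B|\bar a(m)\rangle\right|\le4\|\hat B\|\sqrt{\pi(m)\mathcal N(m)}.\tag{A5}$$

Finally, $\mathcal L_0^\dagger(\Pi_m\hat N_m)=-2\kappa\,\Pi_m\hat N_m$.

### 2. Fixed spin length

Here constants may depend on everything except $\omega_z$. The sum $\mathcal N=\sum_m\mathcal N(m)$ obeys $\partial_t\mathcal N\le-2\kappa\mathcal N+C\omega_z(1+\mathcal N)$. In a steady state, $\mathcal N=O(\omega_z)$, and Eq. (A3) makes every $\langle O\rangle$ with bounded $\zeta_0$ of order $\omega_z$.

The steady state thus approaches $\sum_m\pi(m)\,\Pi_m\otimes|\bar a(m)\rangle\langle\bar a(m)|$ in trace norm. By Eqs. (A4) and (A5), $\pi$ approaches the unique stationary distribution of the process (14).

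Now start from any state of this diagonal form. The differential inequality for $\mathcal N$, and Duhamel's formula for $\langle O\rangle$, give the same two estimates at all times. Integrating Eq. (A3) up to $t=\tau/\omega_z^2$ shows that the populations obey the integrated rate equation with error $O(\omega_z+\tau\sqrt{\omega_z})$. The regression theorem and contractivity in trace norm give the two-time correlations. This proves statement (i).

### 3. Large spin length

Under Eq. (2), $c/S\le G\le C/S$ as a matrix. For configurations one or two steps apart and bounded $\zeta_0$, Eq. (A2) is then at most $CS$.

Let $|m-m''|$ be the number of steps between two configurations. Define the envelope

$$\pi^*(m)=\max_{m''}\vartheta^{|m-m''|}\pi(m''),\qquad\vartheta=c_1S^{-3}.$$

It changes by at most a factor $1/\vartheta$ per step.

Stationarity of $\Pi_m\hat N_m$ and the Cauchy-Schwarz inequality give

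$$\sqrt{\mathcal N(m)}\le C\omega_zS\sum_{m'}\left[\sqrt{\mathcal N(m')}+\sqrt{\pi(m')}\right],$$

with the sum over neighbors. Hence $\theta=\max_m\mathcal N(m)/\pi^*(m)$ obeys $\sqrt\theta\le C\omega_zS^{5/2}(\sqrt\theta+1)$. It follows that $\theta\le C\omega_z^2S^5$.

We next bound the two errors in $I_{mm'}/\omega_z^2$.

- By Eq. (A5), the coherent-state replacement costs at most $CS^3\sqrt{\pi\mathcal N}$, evaluated at $m$ or $m'$.
- For the off-diagonal terms we apply Eq. (A3) again, using $|\langle|m_1\rangle\langle m_2|\otimes\hat B\rangle|\le\|\hat B\|\sqrt{\pi(m_1)\pi(m_2)}$. There are three matrix elements of $Z$ and two time integrals, each of size at most $CS$. The cost is at most $C\omega_zS^5$ times the largest population within three steps.

Both errors are bounded by $C\omega_zS^{14}\pi^*$, at either endpoint. For $\omega_z\le\omega_0S^{-16}$ we obtain

$$\left|\omega_z^{-2}I_{mm'}-\pi(m)W(m,m')+\pi(m')W(m',m)\right|\le CS^{-2}\pi^*(m).\tag{A6}$$

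It remains to show that $\pi^*=\pi$. Suppose that $\pi^*(m)>\pi(m)$, with the maximum attained at $m''$. Let $m'$ be a neighbor of $m''$ on a shortest path to $m$. Then $\pi(m')\le\pi^*(m')=\vartheta\pi(m'')$.

The currents into $m'$ sum to zero. Equations (19) and (A6) therefore imply

$$c\,\pi(m'')\le\left(C_2S^3+CS^{-2}\right)\vartheta\,\pi(m''),$$

where $c$ and $C_2$ do not depend on $c_1$. For $c_1=c/(2C_2)$ and large $S$ this is a contradiction.

Thus $\pi^*=\pi$. Since $W\ge c$, the error in Eq. (A6) can be absorbed into one of the two rates of each link as a factor $1+O(S^{-2})$. Moreover $\mathcal N\le\theta=O(S^{-27})$. This proves statement (ii).

## Appendix B: Line shape at arbitrary coupling

We drop the site index and set $\omega_0=1$, so that $J\asymp G$. With $\chi=e^{-\Phi}$ and $u=J-\varepsilon$, we have $w=2\operatorname{Re}\int_0^\infty e^{-iut}\chi(t)\,dt$. Fourier transformation of $\Phi''=Ge^{-zt}$ gives

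$$\Phi(t)=\frac G\pi\int dy\,\frac{\kappa}{(y-1)^2+\kappa^2}\,\frac{1-e^{-iyt}-iyt}{y^2}.$$

Thus $w/2\pi$ is the continuous density of an infinitely divisible law whose jump density is positive everywhere. Splitting off a compound Poisson part with a positive continuous jump density shows that $w>0$.

The function $\operatorname{Re}\Phi/G$ is positive for $t>0$, quadratic at small $t$ and linear at large $t$. Hence $\operatorname{Re}\Phi\ge cG\min(t^2,t)$.

For Eq. (30) we need $w(0)\asymp G^{-1}(1+G)^{-2}$, and $|w'|\le Cw(0)/G$ for $u\ge J/2$.

*Bounded coupling* – As $G\to0$, the calculation leading to Eq. (16) gives $w(0)\asymp1/G$. Positivity and continuity extend this to any interval $0<G\le G_1$. On this interval, $|w'|\le2\int_0^\infty t|\chi|\,dt\le C/G^2$, as required.

*Strong coupling* – Seven integrations by parts give

$$\int_0^\infty e^{-iut}\chi\,dt=\sum_{k=0}^6\frac{\chi^{(k)}(0)}{(iu)^{k+1}}+\frac1{(iu)^7}\int_0^\infty e^{-iut}\chi^{(7)}\,dt.$$

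For $k=0,\dots,6$, the derivatives $\chi^{(k)}(0)$ are

$$1,\quad0,\quad-G,\quad Gz,\quad3G^2-Gz^2,\quad O(G^2),\quad O(G^3).$$

We also have $|\Phi'|\le CG\min(t,1)$ and $|\Phi^{(k)}|\le CG$ for $2\le k\le7$. The chain rule gives

$$|\chi^{(7)}|\le CG^{7/2}\left[1+\sqrt G\min(t,1)\right]^7e^{-cG\min(t^2,t)}.$$

For $G\ge1$, this implies $\int|\chi^{(7)}|\,dt\le CG^3$ and $\int t|\chi^{(7)}|\,dt\le CG^{5/2}$.

The terms with $k=0,2$ and the $G^2$ term with $k=4$ are purely imaginary. Taking the real part and differentiating in $u$, we find for $u\ge J/2$

$$w=\frac{2\kappa G}{u^4}+O(G^{-4}),\qquad w'=O(G^{-4}).$$

For a large enough $G_1$ and all $G\ge G_1$, this gives $w(0)\asymp G^{-3}$ and the required bound on $w'$. Integrating that bound from $\varepsilon=0$ to $\varepsilon=-Jy$ proves Eq. (30).
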